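\documentclass[reprint,amsmath,amssymb,prl]{revtex4-1}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\tm}{\bar t}
\newcommand{\Pe}{P_{\rm e}}
\newcommand{\Pa}{P_{\rm a}}

\begin{document}

\title{Optimal Single-Shot Quantum Non-Demolition Measurement of a Quantum Dot Electron Spin, using Helicity-Switched Exciton-Polaritons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Microcavity exciton-polaritons can read out the electron spin in a quantum dot (QD), but they also flip it. We propose a quantum non-demolition (QND) readout in which feedback selects the probe helicity that cannot flip the more likely spin state, and a single photon count ends the measurement. Let $R$ be the measurement rate and $\epsilon R$ the rate of phonon-assisted polariton scattering. In a critically coupled cavity with weak exchange, the error at mean measurement time $\tm\ge2/R$ is $\epsilon\{1-\ln[1+(1-e^{2-R\tm})^{1/2}]\}$ to leading order. We prove that no other strategy does better, even with nonclassical light, quantum memories and arbitrary feedback. The existing scheme needs a time $\sim2\ln(1/\epsilon)/R$ to reach an error $\sim\epsilon\ln(1/\epsilon)$, so both logarithms are removed. For the planar device of Puri, McMahon and Yamamoto, with ideal optics, we calculate an error of $1.6\times10^{-5}$ in a mean time of 3.9 ns, compared with $5\times10^{-4}$ in 28 ns.
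\end{abstract}

\maketitle

A QND measurement reports the state of a qubit and leaves the qubit in the reported state. Error correction calls for such measurements in every cycle, so their duration and their error both enter the cost of a computation. In optical spin readout these two quantities compete, because the light that suppresses shot noise also drives spin flips \cite{scalbert}.

Resonance fluorescence has been used to read a QD spin with 95.2\% fidelity in 3 ns, and 99.5\% in under 1 ns has been projected for that method \cite{antoniadis}. Puri, McMahon and Yamamoto proposed to avoid exciting the QD altogether, by coupling its electron to the polaritons of an adjacent quantum well (QW) \cite{puri1}. They predicted errors of $5\times10^{-4}$ to $2\times10^{-3}$ in 8--72 ns, and later $3\times10^{-4}$ in 660 ps with laterally trapped polaritons \cite{puri2}. Both schemes apply a linearly polarized probe for a fixed time. Half of the polaritons are then able to flip the spin, and they remain so long after the result has become almost certain.

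Several known results bear on how far this can be improved. Adaptive stopping shortens a readout \cite{danjou}, and feedforward can keep a qubit in the state that is less vulnerable to readout faults \cite{shirizly}. Laser light at critical coupling maximizes the Fisher information per lost photon \cite{gorecki,nadarloo}. Massar, Mitchison and Pironio bounded the number of photons absorbed in any quantum protocol that distinguishes two objects \cite{mmp}. These results do not determine the smallest error when the probe can change the state being measured.

We determine that error for polariton readout, as a function of the mean measurement time, and give a laser-based protocol that attains it. The protocol uses two standard receivers, that of Dolinar \cite{dolinar} and the unambiguous receiver for coherent states \cite{huttner}. The new elements are the feedback on the helicity, the resulting trade-off curve, and the proof that this curve is optimal.

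We use the system of Ref.~\cite{puri1}, in Faraday geometry, and set $\hbar=1$. The QD spin is $s=\pm1$. Lower polaritons (LPs) of helicity $h=\pm1$ have annihilation operators $a_h$ and number operators $n_h$, with $n=n_++n_-$. For spin $s$ the Hamiltonian is
\begin{equation}
H_s=-sV(n_+-n_-)+H_{\rm c}(t).
\end{equation}
Here $V$ is the exchange energy. The term $H_{\rm c}$ contains everything that is independent of the spin, including the drive, the detuning $\delta$ and the coupling to the collected field at rate $\gamma_1$. Polaritons are also lost to uncollected channels at rate $\gamma_0$, and $\gamma=\gamma_0+\gamma_1$.

A part $\Gamma$ of $\gamma_0$ is phonon absorption, after which the polariton can exchange its electron spin with the QD and become a dark exciton \cite{puri1}. The electron in a polariton of helicity $h$ has spin $-h/2$. Such an event therefore leaves the QD in the state $s=-h$. It is a flip if $s=h$ and is harmless otherwise. The blocks $\rho_s$ of the density matrix that are diagonal in the spin obey
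\begin{align}
\dot\rho_s={}&-i[H_s,\rho_s]-\frac{\gamma_0}{2}\{n,\rho_s\}
+(\gamma_0-\Gamma)\sum_h a_h\rho_s a_h^\dagger\nonumber\\
&+\Gamma\,a_{-s}(\rho_++\rho_-)a_{-s}^\dagger .
\label{me}
\end{align}
This is the spin-flip model of Ref.~\cite{puri1} with its selection rule kept explicit.

We take the two initial spin states to be equally likely. Let $\Pa$ be the probability that the reported value differs from the initial spin. Let $\Pe\ge\Pa$ be the probability that the report is wrong or that any flip occurs. The mean duration is $\tm$, and $N$ is the time-averaged polariton number, so that $N\tm$ is the mean of $\int n\,dt$. The density at which polariton interactions set in limits $N$. The natural scales of the problem are
\begin{gather}
\kappa=\ln\Big(1+\frac{4V^2}{\gamma_0^2}\Big),\nonumber\\
R=\kappa\gamma_0N\simeq\frac{4V^2N}{\gamma_0},\qquad
\epsilon=\frac{\Gamma N}{R}.
\label{scales}
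\end{gather}

Consider first a linearly polarized probe of fixed duration $x/R$, with $\gamma_1=\gamma_0$ and ideal homodyne detection. Its error budget is $Q(\sqrt x)+\epsilon x/2$, where $Q$ is the Gaussian tail probability. For small $\epsilon$ the minimum is $\sim\epsilon\ln(1/\epsilon)$, at $x\sim2\ln(1/\epsilon)$. For $\epsilon=6.6\times10^{-5}$, as in the device of Ref.~\cite{puri1}, it is $8.3\epsilon$ at $x\simeq15$.

Our probe is instead a train of circularly polarized pulses of duration $\tau$. Each is shaped so that the cavity is empty at its end for either spin (Sec.~I of the supplement). After a known field is subtracted, a reflected pulse is a coherent state of amplitude $s\,b(t)$. The overlap of the two alternatives is $e^{-X/2}$, where $X=R_1\tau$ and
\begin{equation}
R_1=\frac{4\eta V^2\gamma_1N}{\gamma^2/4+(|\delta|+V)^2+\nu^2}.
\label{R1}
\end{equation}
Here $\eta$ is the detection efficiency and $\nu$ is the rms bandwidth of the pulse envelope. We write $\epsilon_1=\Gamma N/R_1$.

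The measurement has two stages.

(i) The first $J\ge0$ pulses go to a Dolinar receiver, which maintains a running guess $\sigma$ for the spin. The first guess is random. Each pulse is sent with helicity $h=-\sigma$, so it can flip the spin only when the guess is wrong.

(ii) The helicity is then frozen. The reflected light is split equally between detectors D$_1$ and D$_2$, and is displaced so that D$_1$ is dark for $s=-1$ and D$_2$ is dark for $s=+1$. The first count gives the result, and no further pulse is sent.

Stage (ii) never gives a wrong result unless a flip has occurred, so there is no shot-noise error. The only purpose of stage (i) is to find the safe helicity. We show in Sec.~III that
\begin{align}
\Pe&\le\epsilon_1\big[\Phi(2+JX)+X/2\big],\label{up1}\\
R_1\tm&\le2+JX+X+(4+X)\Pe,\label{up2}
\end{align}
where
\begin{equation}
\Phi(x)=1-\ln\Big(1+\sqrt{1-e^{2-x}}\Big),\qquad x\ge2 .
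\label{Phi}
\end{equation}
This function falls from $\Phi(2)=1$ through $\Phi(3)=0.415$ to $\Phi(\infty)=1-\ln2=0.307$.

The same function limits every other readout. Allow any state of light, any ancillas, any spin-independent operations on the polaritons, and any feedback and stopping rule. In Sec.~IV we prove that every such strategy obeys $R\tm+\zeta\ge2$ and
\begin{equation}
\Pa\ge\epsilon\big[\Phi(R\tm+\zeta)-\zeta/2\big],
\label{low}
\end{equation}
where $\zeta=\kappa+4\epsilon+4\sqrt{\Pa}$. The condition $R\tm+\zeta\ge2$ is essentially the bound of Ref.~\cite{mmp}. Equation~(\ref{low}) is new, and it holds for all values of the parameters.

Now take $\gamma_1=\gamma_0$, $\delta=0$ and $\eta=1$. In the limit $V/\gamma_0\to0$, $\epsilon\to0$, with flat-topped pulses satisfying $\gamma_0^{-1}\ll\tau\ll R^{-1}$, we have $R_1/R\to1$, $X\to0$ and $\zeta\to0$. The upper and lower bounds then meet. For either definition of the error, and any $R\tm>2$,
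\begin{equation}
P_{\min}=\epsilon\,\Phi(R\tm)\,[1+o(1)].
\label{main}
\end{equation}
The symmetric two-sided cavity of Ref.~\cite{puri1} lies in this regime, with $V/\gamma_0=4\times10^{-4}$ and $R/\gamma_0\approx2\times10^{-4}$. For its value of $\epsilon$, the point $R\tm=3$ is five times faster than the best fixed linear probe and has a twenty times smaller error.

Table~I evaluates the protocol for the published devices, with finite pulses and without exceeding the published peak polariton numbers. The radiative recombination error $P_{\rm rad}$ of Ref.~\cite{puri1} is added to our totals. For the row with $J=5$ the protocol gives $\Pe\le3.1\times10^{-5}$, while Eq.~(\ref{low}) excludes any error below $2.4\times10^{-5}$ at the same $N$ and $\tm$. The duration is random, and stage (ii) outlasts $k$ pulses with probability $e^{-kX/2}$. If a fixed duration is required, stage (i) can be used alone, and it still improves on both the time and the error of Ref.~\cite{puri1}.

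The entries are calculated for ideal optics, and stage (ii) needs very good extinction (Sec.~III\,C). The table therefore also lists a version that uses only homodyne detection. It has no dark port, and its spin-flip error approaches $\epsilon/2$, within a factor of 1.63 of the lowest possible value.

In conclusion, matching the probe helicity to the running estimate of the spin, and stopping on a conclusive count, removes a factor of order $\ln(1/\epsilon)$ from both the time and the error of polariton readout. Equation~(\ref{main}) is the complete leading-order trade-off in this model. A further gain requires a change in the device parameters or in the model, for example direct control of the spin during the readout.

\begin{table*}
\caption{Measurement times and errors. Our errors are upper bounds within Eq.~(\ref{me}), for $\eta=1$ and no feedback delay. Our times are means unless marked fixed, and the earlier times are fixed. The detuning is zero unless stated. Parameters are given in Sec.~V. For the two-sided cavity, Ref.~\cite{puri1} also finds 17 ns at the same error when the cavity is birefringent. Our trapped entry assumes the planar value of $\Gamma$ and omits crosstalk between traps, so that comparison is only indicative.}
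\begin{ruledtabular}
\begin{tabular}{llcccc}
Device & Readout & Time (ns) & $\Pe$ & $P_{\rm rad}$ & Total error\\ \hline
Planar, two-sided & Ref.~\cite{puri1} & 28 & & & $5\times10^{-4}$\\
 & $J=0$ & 2.9 & $7.0\times10^{-5}$ & $1.1\times10^{-5}$ & $8.1\times10^{-5}$\\
 & $J=5$ & 4.4 & $3.1\times10^{-5}$ & $1.7\times10^{-5}$ & $4.8\times10^{-5}$\\
 & $J=0$, $\delta=0.3$ meV & 3.9 & $6.1\times10^{-7}$ & $1.5\times10^{-5}$ & $1.6\times10^{-5}$\\
 & stage (i) only, $J=45$ & 13.5 (fixed) & $4.1\times10^{-5}$ & $5.2\times10^{-5}$ & $9.3\times10^{-5}$\\
 & homodyne, $L=12$ & 8.5 & $4.6\times10^{-5}$ & $3.3\times10^{-5}$ & $7.9\times10^{-5}$\\ \hline
Planar, single-sided & Ref.~\cite{puri1} & 8 & & & $9.5\times10^{-4}$\\
 & $J=0$ & 1.5 & $3.7\times10^{-5}$ & $5.9\times10^{-6}$ & $4.3\times10^{-5}$\\ \hline
Trapped & Ref.~\cite{puri2} & 0.66 & & & $3\times10^{-4}$\\
 & $J=0$ & 0.17 & $8.1\times10^{-8}$ & $2.4\times10^{-7}$ & $3.2\times10^{-7}$\\
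\end{tabular}
\end{ruledtabular}
\end{table*}

\clearpage
\begin{center}\textbf{Supplemental Material}\end{center}

\section*{I. Pulse Response when $V_{\rm s}=0$}

We first neglect the splitting $2V_{\rm s}$ between linearly polarized LPs. As in Ref.~\cite{puri1}, the polaritons are treated as noninteracting. A coherent drive $\beta_{\rm in}$ of helicity $h$ then produces a coherent state of amplitude $\alpha$, with
\begin{gather}
(D-ishV)\alpha=\sqrt{\gamma_1}\,\beta_{\rm in},\qquad
D=\frac{d}{dt}+\frac\gamma2+i\delta,\nonumber\\
\beta_{\rm out}=-\beta_{\rm in}+\sqrt{\gamma_1}\,\alpha .
\end{gather}
Let $\phi(t)$ be a real envelope on $[0,\tau]$ that vanishes at both ends together with its derivative. Following the inverse pulse design of Ref.~\cite{motzoi}, we choose
\begin{equation}
\sqrt{\gamma_1}\,\beta_{\rm in}=(D^2+V^2)\phi .
\end{equation}
Since $D^2+V^2=(D-ishV)(D+ishV)$, the solution is
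\begin{equation}
\alpha=(D+ishV)\phi .
\end{equation}
It vanishes at $t=0$ and $t=\tau$ for both spin states.

The output is the sum of a known field and $ishV\sqrt{\gamma_1}\phi$. After detection losses and subtraction of the known field, it is $s\,b(t)$ with $b=ihV\sqrt{\eta\gamma_1}\phi$. The squared distance between the two coherent states is
\begin{equation}
X=4\int|b|^2dt=4\eta V^2\gamma_1\int\phi^2dt .
\end{equation}
The polariton number is $|\alpha|^2=(\dot\phi+\gamma\phi/2)^2+(\delta+shV)^2\phi^2$. The cross term $\gamma\phi\dot\phi$ integrates to zero, so
\begin{equation}
\int|\alpha|^2dt\le\Big[\frac{\gamma^2}{4}+(|\delta|+V)^2+\nu^2\Big]\int\phi^2dt\equiv N\tau ,
\end{equation}
where $\nu^2=\int\dot\phi^2/\int\phi^2$. Equality holds at $\delta=0$. Dividing the last two equations gives Eq.~(\ref{R1}).

\section*{II. Pulse Response when $V_{\rm s}\ne0$}

Birefringence mixes the helicities, but the drive can compensate for it. Take $\delta=0$, and let $\Sigma_x,\Sigma_z$ be Pauli matrices acting on the column $\boldsymbol\alpha=(\alpha_+,\alpha_-)$. Then
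\begin{equation}
(D+iB_s)\boldsymbol\alpha=\sqrt{\gamma_1}\boldsymbol\beta_{\rm in},\qquad B_s=V_{\rm s}\Sigma_x-sV\Sigma_z,
\end{equation}
and $B_s^2=V_{\rm s}^2+V^2$. Let $\phi$ vanish at both ends with two derivatives, let $\mathbf e_h$ be the unit vector of helicity $h$, and put $\boldsymbol\phi=(D+iV_{\rm s}\Sigma_x)\phi\,\mathbf e_h$. The drive $\sqrt{\gamma_1}\boldsymbol\beta_{\rm in}=(D^2+V_{\rm s}^2+V^2)\boldsymbol\phi$ gives $\boldsymbol\alpha=(D-iB_s)\boldsymbol\phi$, or
\begin{align}
\alpha_h&=(D^2+V_{\rm s}^2)\phi+ishVD\phi,\nonumber\\
\alpha_{-h}&=shVV_{\rm s}\phi .
\end{align}
The output is again a known field plus a term proportional to $s$, and now $X=4\eta V^2\gamma_1\int[(D\phi)^2+V_{\rm s}^2\phi^2]dt$.

For slow pulses $D\to\gamma/2$, and the denominator of Eq.~(\ref{R1}) becomes $\gamma^2/4+V_{\rm s}^2+V^2$. The fraction of polaritons with the unwanted helicity is below $V^2V_{\rm s}^2/(\gamma^2/4+V_{\rm s}^2)^2$. For the planar device with $V_{\rm s}=0.15$ meV, $R_1$ falls by 8\% and this fraction is about $10^{-8}$.

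\section*{III. Error Estimates}

\subsection*{A. Spin-flip probability and measurement time}

The loss of a polariton does not change a coherent state. Up to its first flip, a run therefore has the same statistics as a run in which flips are switched off, and flips arrive at rate $\Gamma|\alpha|^2$ during pulses with $h=s$. It follows that the flip probability is at most $\Gamma N\tau=\epsilon_1X$ times the mean number of such pulses in the flip-free run.

We recall how the Dolinar receiver works \cite{dolinar}. Let $x=4\int^t|b|^2dt'$ be accumulated over all pulses so far, and let $y=\sqrt{1-e^{-x}}$. The receiver adds the field $-\sigma b/y$, counts photons, and reverses $\sigma$ at each count. The count rate per unit $x$ is $(1/y-1)^2/4$ if the guess is right and $(1/y+1)^2/4$ if it is wrong. The probability $p$ of a wrong guess thus obeys
\begin{equation}
\frac{dp}{dx}=\frac{1-p}{4}\Big(\frac1y-1\Big)^2-\frac p4\Big(\frac1y+1\Big)^2 .
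\end{equation}
Using $dy/dx=(1-y^2)/2y$, one checks that the solution is
\begin{equation}
p(x)=\frac{1-y}{2},\qquad \int_0^xp\,dx'=y-\ln(1+y).
\label{p}
\end{equation}
Deviations from this solution decay, so the divergence of the added field at $x=0$ can be cut off at arbitrarily small cost. The statistics do not depend on the helicities used, since the receiver knows $b$.

In stage (ii) the detectors receive $(s\pm1)b/\sqrt2$. One of them is dark, and the other has mean count $X/2$ per pulse. The number of pulses in this stage is geometric, with mean $1/(1-e^{-X/2})$, independently of the spin and of the guess. The result of a flip-free run is always correct. Hence
\begin{equation}
\Pe\le\epsilon_1X\Bigg[\sum_{j=0}^{J-1}p(jX)+\frac{p(JX)}{1-e^{-X/2}}\Bigg].
\label{exact}
\end{equation}
Because $p$ decreases,
\begin{equation}
X\sum_{j=0}^{J-1}p(jX)\le\int_0^{JX}p\,dx+X\Big[\frac12-p(JX)\Big].
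\label{sum}
\end{equation}
Also $X/(1-e^{-X/2})\le2+X$, and Eq.~(\ref{p}) gives
\begin{equation}
\int_0^xp\,dx'+2p(x)=1-\ln(1+y)=\Phi(2+x).
\label{id}
\end{equation}
Substitution in Eq.~(\ref{exact}) yields Eq.~(\ref{up1}).

After a flip the displaced output may be some other field $b'$. The total count rate in stage (ii) is then $|b'|^2+|b|^2$, so the mean count is still at least $X/4$ per pulse. Therefore
\begin{equation}
\frac{\tm}{\tau}\le J+\frac1{1-e^{-X/2}}+\frac{\Pe}{1-e^{-X/4}},
\label{time}
\end{equation}
which gives Eq.~(\ref{up2}). The cavity amplitude stays bounded after a flip, so such runs change the mean polariton number only by a relative amount $O(\Pe)$.

If the measurement ends after stage (i) and reports $\sigma$, it has the fixed duration $J\tau$. By Eqs.~(\ref{p}) and (\ref{sum}),
\begin{equation}
\Pe\le p(JX)+\epsilon_1(1-\ln2+X/2).
\label{fixed}
\end{equation}

\subsection*{B. Homodyne detection}

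Both receivers can be replaced by homodyne detection of the quadrature along $b$. The log-likelihood ratio obeys $d\Lambda=2s\,dx+2\,dW$, where $W$ is a Wiener process in $x$. We choose each helicity from the guess $\sigma={\rm sgn}\,\Lambda$. We decide when $|\Lambda|$ first reaches $L$, and then let the current pulse finish.

Without flips, the decision is wrong with probability $1/(1+e^L)$. Optional stopping gives $2\langle x\rangle=\langle s\Lambda\rangle\le L$ at the decision. The probability that pulse $j+1$ is sent with a wrong guess is at most $Q(\sqrt{jX})$. Since $\int_0^\infty Q(\sqrt x)\,dx=1/2$,
\begin{equation}
\Pe\le e^{-L}+\frac{\epsilon_1}{2}(1+X).
\label{hom}
\end{equation}
The mean duration of a flip-free run is at most $(L/2+X)/R_1$.

\subsection*{C. Other sources of error}

\emph{Feedback delay.} Suppose that commands reach the laser $\ell$ pulses late. The sequence of helicities is then shifted, and is preceded by $\ell$ extra pulses that use the initial guess. This adds $\ell\tau$ to the time and at most $\epsilon_1\ell X/2$ to the error. The loop inside the Dolinar receiver is assumed to be fast. It is not needed for $J=0$ or for homodyne detection.

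\emph{Background light.} A mean background count $n_{\rm b}$ per pulse at the dark detector adds at most $n_{\rm b}/(1-e^{-X/2})$ to the error. In the planar device a pulse contains about $3\times10^5$ photons. Keeping this term below $10^{-5}$ then requires a background of a few parts in $10^{12}$. This is a severe requirement, and the homodyne version avoids it.

\emph{Imperfect selection rule.} If the protected state flips at a rate $\xi\Gamma$ per polariton, the same counting adds at most $\xi\epsilon_1(2+JX+X)$.

\emph{Radiative recombination.} The QD electron can recombine with the hole of a polariton, whose electron then takes its place \cite{puri1}. A heavy hole recombines with only one electron spin state, the one already present in the bright exciton, so this process should conserve the QD spin. We omit it from Eq.~(\ref{me}). To compare on equal terms, we still add $P_{\rm rad}=N\tm/\tau_{\rm rad}$ to the totals in Table~I.

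\section*{IV. Lower Bound on the Error}

\subsection*{A. Measurement strategies}

A strategy alternates two kinds of step. The first is evolution under Eq.~(\ref{me}) with $H_{\rm c}=0$. The second is an arbitrary instantaneous quantum instrument acting on the polaritons and on any ancillas, but not on the QD spin. The outcomes may determine all later steps and the decision to stop. The initial state of the apparatus is independent of the spin. We assume that the strategy stops with probability one and that $N\tm$ is finite.

Our bound does not depend on the number or length of the steps. It therefore also holds for continuous controls obtained as limits of such sequences. These include the coupling to the collected field, birefringence and polariton interactions.

We may take the initial state to be pure and each outcome to have one Kraus operator, since extra information can be ignored. We unravel Eq.~(\ref{me}) into losses with jump operators $\sqrt{\gamma_0}a_h$. Each loss is independently a \emph{reset}, which sets the spin to $-h$, with probability $f=\Gamma/\gamma_0$. Put $q=1-f$, and note that $\epsilon=f/\kappa$.

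A record $r$ lists the outcomes and the times and helicities of the losses. Sums over records include integrals over these times. Let $\ket{\psi_s(r)}$ be the unnormalized state of the apparatus for initial spin $s$, calculated with $f=0$. For each record define
\begin{equation}
u(r)=\frac{\|\psi_+\|^2+\|\psi_-\|^2}{2},\qquad
o(r)=|\langle\psi_+|\psi_-\rangle|\le u(r).
\end{equation}
Let $u_m$ and $o_m$ be the sums of these quantities over records that end at the $m$th loss. Then $o_m\le u_m\le1$. Let $v_k$ and $c_k$ be the corresponding sums over records in which the strategy stops after exactly $k$ losses.

\subsection*{B. A conserved overlap}

Between losses the states evolve with the generator $isV(n_+-n_-)-\gamma_0n/2$. Hence
\begin{gather}
\frac{d}{dt}\langle\psi_+|\psi_-\rangle=-\sum_hw_h\,\gamma_0\langle\psi_+|n_h|\psi_-\rangle,\nonumber\\
w_h=1+\frac{2ihV}{\gamma_0}.
\end{gather}
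A loss of helicity $h$ during $dt$ creates a branch with overlap $\gamma_0\langle\psi_+|n_h|\psi_-\rangle dt$. Give each record a weight $w(r)$ equal to the product of $w_h$ over its losses. The weighted overlap of the new branches then cancels the decrease above. Instruments also preserve the summed overlap, because their Kraus operators resolve the identity.

Now end each record when the strategy stops or when the $m$th loss occurs, whichever is first. We obtain
\begin{equation}
\sum_rw(r)\langle\psi_+(r)|\psi_-(r)\rangle=1 .
\label{cons}
\end{equation}
An unbounded number of steps causes no difficulty. The weights are bounded by $|w_h|^m$, and the probability of a record that has not yet ended tends to zero.

Since $|w_h|=e^{\kappa/2}$, the triangle inequality applied to Eq.~(\ref{cons}) gives
\begin{equation}
o_m\ge F_m-\sum_{k=0}^{m-1}F_{m-k}\,c_k,\qquad F_m=e^{-m\kappa/2}.
\label{om}
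\end{equation}
Reference~\cite{mmp} attaches a freely chosen phase to each absorbed photon. Our weight has modulus greater than one, which makes the overlap exactly conserved and constrains it separately at every loss.

\subsection*{C. Error and polariton number}

The smallest error in distinguishing two unnormalized pure states, each with prior $1/2$, is given by Helstrom's formula \cite{helstrom},
\begin{equation}
\mathcal E(u,o)=\frac{u-\sqrt{u^2-o^2}}{2}\ge\frac{o^2}{4u}.
\end{equation}
This function is jointly convex and homogeneous of degree one, and so it is subadditive.

Every run either stops without a reset or has a first reset. After a reset the spin is fixed by the record, so the rest of the run acts in the same way on $\psi_+$ and $\psi_-$. It cannot distinguish them better than Helstrom's formula allows, even for an observer who knows $r$. Summing over the two kinds of run gives
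\begin{equation}
\Pa\ge f\sum_{m\ge1}q^{m-1}\mathcal E(u_m,o_m)+\sum_{k\ge0}q^k\mathcal E(v_k,c_k).
\label{split}
\end{equation}
The probability of stopping without a reset is $\sum_kq^kv_k\le1$. The last sum in Eq.~(\ref{split}) and the Cauchy--Schwarz inequality therefore give
\begin{equation}
S\equiv\sum_kq^kc_k\le2\sqrt{\Pa}.
\label{S}
\end{equation}
The mean number of losses is $\gamma_0N\tm=R\tm/\kappa$. Counting only those not preceded by a reset,
\begin{equation}
R\tm\ge\kappa\sum_{m\ge1}q^{m-1}u_m .
\label{dose}
\end{equation}

\subsection*{D. Optimization over strategies}

Fix $x_*>0$, and put
\begin{equation}
F_*=e^{-x_*/2},\quad y_*=\sqrt{1-F_*^2},\quad\lambda=\frac{1-y_*}{2y_*}.
\end{equation}
For $0\le F\le1$ define $g(F)=\min_{F\le u\le1}[\mathcal E(u,F)+\lambda u]$. The derivative with respect to $u$ vanishes at $u=F/F_*$, so
\begin{equation}
g(F)=\begin{cases}\mathcal E(1,F)+\lambda,&F\ge F_*,\\[2pt]
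[\mathcal E(1,F_*)+\lambda]F/F_*,&F\le F_*.\end{cases}
\end{equation}
The function $g$ is increasing and convex, and is differentiable on $(0,1)$. It satisfies $g(1)=\frac12+\lambda$ and $g(F)\le g(1)F$. Since $\mathcal E(1,e^{-x/2})=p(x)$, Eq.~(\ref{id}) gives
\begin{equation}
G\equiv\int_0^\infty g(e^{-x/2})\,dx=\Phi(2+x_*)+\lambda(2+x_*).
\label{G}
\end{equation}

Equations~(\ref{split}) and (\ref{dose}) imply
\begin{equation}
\frac{\Pa}{\epsilon}+\lambda R\tm\ge\kappa\sum_{m\ge1}q^{m-1}g(o_m).
\label{lag}
\end{equation}
By convexity and Eq.~(\ref{om}),
\begin{equation}
g(o_m)\ge g(F_m)-g'(F_m)\sum_{k<m}F_{m-k}c_k .
\label{tan}
\end{equation}
We now bound the resulting sums in three steps.

First, $g(e^{-x/2})$ decreases with $x$, so
\begin{equation}
\kappa\sum_{m\ge1}g(F_m)\ge G-\kappa g(1).
\end{equation}

Second, $1-q^{m-1}\le(m-1)f$, so
\begin{align}
\kappa\sum_{m\ge1}(1-q^{m-1})g(F_m)&\le\kappa fg(1)\sum_{m\ge1}(m-1)F_m\nonumber\\
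&=\frac{\kappa fg(1)}{(e^{\kappa/2}-1)^2}\le4\epsilon g(1).
\end{align}

Third, in the last term of Eq.~(\ref{tan}) put $j=m-k$, and use $g'(F_{j+k})\le g'(F_j)$ and $q^{m-1}\le q^k$. The amount that this term subtracts from Eq.~(\ref{lag}) is at most
\begin{align}
S\kappa\sum_{j\ge1}g'(F_j)F_j&\le S\int_0^\infty g'(e^{-x/2})e^{-x/2}dx\nonumber\\
&=2Sg(1),
\end{align}
because the integrand decreases with $x$.

With Eq.~(\ref{S}), the right side of Eq.~(\ref{lag}) is thus at least $G-\zeta g(1)$. Using Eq.~(\ref{G}), we find for every $x_*>0$
\begin{equation}
\frac{\Pa}{\epsilon}\ge\Phi(2+x_*)+\lambda(2+x_*-R\tm-\zeta)-\frac\zeta2 .
\end{equation}
If $R\tm+\zeta<2$, the right side diverges as $x_*\to0$, which is impossible. If $R\tm+\zeta>2$, the choice $x_*=R\tm+\zeta-2$ gives Eq.~(\ref{low}). If $R\tm+\zeta=2$, the limit $x_*\to0$ gives it. This completes the proof.

The minimizing $u$ also explains the form of the protocol. While $F>F_*$ it equals one, so no run should stop, as in stage (i). Afterwards it is proportional to $F$, so runs should stop at a constant rate with a conclusive result, as in stage (ii).

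The proof gave the observer the full record of losses and resets. The bound therefore holds even if the lost polaritons and dark excitons are counted. We have treated flips as immediate, as in the error budget of Ref.~\cite{puri1}. If they are delayed, both bounds still apply to $\Pe$, provided that late flips are included in it, because the two models agree until the first harmful scattering event.

\section*{V. Cavity Parameters}

\emph{Planar devices.} From Ref.~\cite{puri1} we take $V=0.2$ $\mu$eV, $\gamma=1$ meV and $\tau_{\rm rad}=0.39$ s. The output coupling is $\gamma_1=0.5$ meV for the two-sided cavity and $\gamma_1\simeq\gamma$ for the single-sided cavity. Dividing the total scattering rates of that work at 1.5 K by its 2000 LPs gives $\Gamma=32$ s$^{-1}$ at $\delta=0$ and $\Gamma=0.21$ s$^{-1}$ at a red detuning of 0.3 meV. We treat $\Gamma$ as constant over the pulse spectrum, and Eq.~(\ref{low}) compares strategies at a given $\Gamma$.

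The envelope is flat-topped, with $\tau=300$ ps and $\sin^2$ ramps of 50 ps, so that $\nu=9.5$ $\mu$eV. We take $N=1500$, for which the peak polariton number is about 1900. Equation~(\ref{R1}) gives $X=0.219$ for the two-sided cavity at $\delta=0$, $X=0.161$ at $\delta=0.3$ meV, and $X=0.437$ for the single-sided cavity. The entries of Table~I follow from Eqs.~(\ref{exact}), (\ref{time}), (\ref{fixed}) and (\ref{hom}). Reference~\cite{puri1} includes a 90:10 beam splitter. Setting $\eta=0.9$ would raise our mean times and flip probabilities by about 10\%.

\emph{Trapped device.} From Ref.~\cite{puri2} we take $V=2$ $\mu$eV and $\gamma=27$ $\mu$eV, of which we assign 2 $\mu$eV to exciton relaxation. We use $\phi\propto\sin^4(\pi t/\tau)$ with $\tau=150$ ps, so that $\nu^2=16\pi^2/7\tau^2$. With $N=30$ we obtain $X=4.4$, and the peak polariton number is below 180, compared with about 525 in Ref.~\cite{puri2}. We assume $\Gamma=32$ s$^{-1}$, and scale $\tau_{\rm rad}$ with the mode area to 21 ms.

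Neither single-sided cavity is critically coupled. For these two devices we claim the upper bounds in Table~I but not optimality.

\end{document}
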